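\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Variational models for wide non-Euclidean ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider anisotropic prestrained ribbons of width $\e$ and thickness $h\ll\e^2$, whose midsurface carries an arbitrary smooth metric. We prove that three-dimensional nonlinear elasticity $\Gamma$-converges to a relaxed Sadowsky functional whenever $\e^5\ll h\ll\e^2$. If the metric is flat, or negatively curved along the centerline, the result holds in the whole range $h\ll\e^2$. If the curvature is positive somewhere on the centerline, it does not: sufficiently thin ribbons obey a second, nonconvex and nonlocal model. We identify this model as the $\Gamma$-limit of the bending energy of isometric immersions, for smooth metrics with nonvanishing curvature and for generic analytic metrics.
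\end{abstract}

\maketitle

\section{Introduction}

A ribbon is an elastic body whose thickness $h$ is much smaller than its width $\e$, which is in turn much smaller than its length. Growth and swelling often give such a body a metric that cannot be realized in space. The shape it takes then depends on how $h$ compares with $\e^2$. Narrow ribbons, with $h\gg\e^2$, stretch in order to follow their preferred curvature. Wide ribbons, with $h\ll\e^2$, are expected to respect the Gauss equation of their midsurface.

The classical model of a wide ribbon is due to Sadowsky \cite{Sa} and Wunderlich \cite{Wu}. Freddi, Hornung, Mora and Paroni \cite{FHMP1} showed that it has to be relaxed where the curvature of the centerline is small. In \cite{FHMP2}, which is our starting point, they computed the $\Gamma$-limit as $\e\to0$ of a general anisotropic bending energy with a natural curvature, defined on isometric immersions of a \emph{flat} strip. Boundary conditions were added in \cite{FHMP3,Sav}. Starting from three dimensions, narrow ribbons were treated in \cite{FMP1,FMP2} and, in the presence of a prestrain, by Maor and Mora \cite{MM} and Shalev \cite{Sh}. For wide ribbons the last two works let first $h\to0$ and then $\e\to0$, and assume a flat midsurface.

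Two of the problems left open in \cite{MM} are the simultaneous limit with $h\ll\e^2$, which is reported there to be open even for Euclidean ribbons, and the case of a curved midsurface. For the latter, a formal model was proposed by Efrati \cite{Ef}. It is also remarked in \cite{FHMP2} that compactness and the lower bound extend to isometric immersions of a Riemannian strip, and the relaxation theorem proved there allows for a nonzero determinant.

In this paper we address both problems. Let $K_0$ be the Gaussian curvature of the midsurface along the centerline, and let $\mu$ and $\tau$ be the bending and the twist of the limiting frame $d$. Our first limit functional is
\[
J(d)=\int_I\ov Q(x_1,\mu,\tau)\,dx_1,
\]
where $\ov Q$ is the density of \cite{FHMP2} with the penalty on $\det M$ replaced by the same penalty on $\det M-K_0$. The second one, $J_0$, differs from $J$ only where $K_0>0$. There it forbids $\mu$ to vanish on a set of positive measure or to change sign. We prove the following.
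\begin{itemize}
\item For every smooth metric, $J$ is a lower bound for the three-dimensional energy whenever $h\ll\e^2$, and it is the $\Gamma$-limit if $\e^5\ll h\ll\e^2$ (Theorem~\ref{thm3d}).
\item The bending energy of isometric immersions $\Gamma$-converges to $J_0$ if the metric is flat, if $K_0$ has no zeros, or if the metric is analytic and no zero of $K_0$ is a local minimum (Theorem~\ref{thm2d}). The flat case is the theorem of \cite{FHMP2}.
\item For these metrics, $J$ is the $\Gamma$-limit in the \emph{whole} range $h\ll\e^2$ if and only if $K_0\le0$. Otherwise the limit is $J_0$ when $h$ is small enough (Theorem~\ref{thmthin}).
\end{itemize}
Thus positively curved ribbons have a second transition inside the wide regime, and the simultaneous and the iterated limits may have different minimal energies.

The lower bound is a compensated compactness argument in the sense of Murat and Tartar \cite{Tar}. We mollify the deformation at a scale between $h$ and $\e^2$, with commutator estimates in the spirit of \cite{CDS}. The resulting surface satisfies the Gauss equation in a weak sense, and this is enough to use the convexity of $Q\pm\alpha\det$ observed in \cite{FHMP2}. For the upper bound, the difficulty is to change the sign of the second fundamental form. We alter the metric in a thin layer so that a transversal segment becomes straight, and then reflect the surface, as in Pogorelov's mirror buckling \cite{Po}. Theorem~\ref{thm3d} needs no exact isometric immersions. This matters, because smooth ones need not exist even locally \cite{OA}.

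Each reflection costs at most $C(\e^5/h)^{1/3}$. This is the scaling of a Lobkovsky ridge \cite{Lo,CM} whose length and angle are of order $\e$, so we expect the second transition to occur at $h\sim\e^5$. We do not prove this: our threshold for the validity of $J_0$ is not explicit. Nor do we treat the borderline case $h\sim\e^2$.

Section~\ref{senergy} introduces the energies, and Section~\ref{sred} compares the three-dimensional energy with the bending energy. Compactness and the main theorems are in Section~\ref{scomp}. The relaxation of the determinant constraint is carried out in Section~\ref{srelax}, and the immersions needed for the recovery sequences are built in Section~\ref{simm}. Section~\ref{sproof} completes the proofs.

\section{The energy of a non-Euclidean ribbon}\label{senergy}

Let $I$ be a bounded open interval. We set $\Omega_\e=I\times(-\e/2,\e/2)$, $\Omega=\Omega_1$ and $\rho_\e(x)=(x_1,\e x_2)$, and call $\ov I\times\{0\}$ the centerline. Let $D$ and $B$ be smooth fields of $2\times2$ matrices defined near the centerline, with $\det D>0$, $B=B^T$ and $|D(x_1,0)e_1|=1$. The metric of the midsurface is
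\[
g=D^TD,
\]
its Gaussian curvature is $K$, and $B$ is the natural curvature. In \cite{FHMP2} the field $D$ is a gradient, so that $K=0$; here it is arbitrary. Restrictions to the centerline are denoted by $D_0$, $B_0$, $K_0$. Greek indices run over $\{1,2\}$.

For a $2\times2$ matrix $M$, let $\hat M$ be the $3\times3$ matrix obtained by adding zeros. For a $3\times3$ matrix $F$, let $F_\parallel$ be its upper left $2\times2$ block. The prestrain is a smooth matrix field of the form
\[
P(x,x_3)=\big(\Id-x_3\hat B(x)+O(x_3^2)\big)\bar P(x),\qquad \bar P=\hat D+e_3\otimes e_3 .
\]
In normal coordinates around a surface, every smooth three-dimensional metric can be written as $P^TP$ with such a $P$.

The stored energy $W:\R^{3\times3}\to[0,+\infty]$ is Borel and frame indifferent, is of class $C^2$ near $SO(3)$, vanishes on $SO(3)$, and satisfies $W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. The thickness $h=h(\e)$ always satisfies
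\begin{equation}\label{wide}
h/\e^2\to0\quad\text{as }\e\to0 .
\end{equation}
For $u\in W^{1,2}(\Omega_\e\times(-h/2,h/2);\R^3)$ we define
\[
\EE_\e(u)=\frac1{\e h^3}\int_{\Omega_\e\times(-h/2,h/2)}W(\nabla u\,P^{-1})\det P\,dx\,dx_3 .
\]

\subsection*{The bending energy}
Let $Q_3(F)=\nabla^2W(\Id)[F,F]$ and
\[
Q(M)=\frac1{24}\min_{z\in\R^3}Q_3(\hat M+z\otimes e_3).
\]
This quadratic form depends only on the symmetric part of $M$ and is positive definite on symmetric matrices. For an immersion $y\in W^{2,2}(\Omega_\e;\R^3)$ with unit normal $\nu_y$ we put
\[
g_y=(\nabla y)^T\nabla y,\qquad (A_y)_{\alpha\beta}=\nu_y\cdot\pa_\alpha\pa_\beta y,\qquad M_y=D^{-T}A_yD^{-1},
\]
and
\[
E_\e(y)=\frac1\e\int_{\Omega_\e}Q(M_y-B)\det D\,dx .
\]
The energy of an \emph{inextensible} ribbon is the restriction of $E_\e$ to isometric immersions, that is, to maps with $g_y=g$.

Let $d=(d_1|d_2|d_3)\in L^2(I;\R^{3\times3})$. We write $u_\e\to d$ if $(\nabla u_\e)(x_1,\e x_2,ht)\to d(x_1)$ in $L^2(\Omega\times(-\frac12,\frac12))$. We write $y_\e\to d$ if $(\nabla y_\e|\nu_{y_\e})\circ\rho_\e\to d$ in $L^2(\Omega)$.

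\section{Reduction to almost isometric surfaces}\label{sred}

Let $\|\cdot\|_\e$ denote the root mean square over $\Omega_\e$, or over $\Omega_\e\times(-h/2,h/2)$. A sequence $y_\e\in W^{2,2}(\Omega_\e;\R^3)$ is \emph{almost isometric} if
\begin{equation}\label{almost}
\|g_{y_\e}-g\|_{L^\infty}\to0,\qquad \|\nabla(g_{y_\e}-g)\|_\e\to0,\qquad \|g_{y_\e}-g\|_\e=o(\e^2).
\end{equation}
We use the same notions for maps defined only on $\rho_\e(\omega)$, where $\omega\subset\Omega$ is an open rectangle with sides parallel to the axes. The energy is then integrated over $\rho_\e(\omega)$ and denoted by $E_\e(y;\omega)$.

\begin{lemma}\label{down}
Let $\sup_\e\EE_\e(u_\e)<\infty$. Up to a subsequence, $u_\e\to d$ for some $d\in W^{1,2}(I;\R^{3\times3})$. For every rectangle $\omega\Subset\Omega$ there is an almost isometric sequence $(y_\e)$ on $\rho_\e(\omega)$ such that $y_\e\to d$ on $\omega$ and
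\[
E_\e(y_\e;\omega)\le\EE_\e(u_\e)+o(1).
\]
\end{lemma}

\begin{proof}
We omit the index $\e$ on functions.

\emph{Step 1: rotations.} Since $|P-\bar P|\le Ch$, the integral of $\dist^2(\nabla u\bar P^{-1},SO(3))$ is at most $C\e h^3$. We use the rigidity estimate of \cite{FJM}: on a bounded Lipschitz domain, the $L^2$ distance of a gradient from a suitable constant rotation is at most $C$ times its $L^2$ distance from $SO(3)$. The constant is invariant under dilations and uniform under uniformly bilipschitz changes of the domain.

Cover the body by boxes $T$ of height $h$, with sides comparable to $h$ and with bounded overlap. Freezing $\bar P$ on each box, we find $R_T\in SO(3)$ with
\[
\int_T|\nabla u\bar P^{-1}-R_T|^2\le C\int_T\big(\dist^2(\nabla u\bar P^{-1},SO(3))+h^2\big).
\]
As in \cite{FJM}, a partition of unity on the scale $h$ gives a field $\tilde R(x)$ with $\|\nabla u\bar P^{-1}-\tilde R\|_\e\le Ch$ and $\|\nabla\tilde R\|_\e\le C$. The right-hand side above is at most $C\e h^3$ for each box, so $\dist^2(\tilde R,SO(3))\le C\e$ everywhere. Projecting onto $SO(3)$, we obtain $R\in W^{1,2}(\Omega_\e;SO(3))$ and a field $G$ with
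\begin{equation}\label{RG}
\nabla u\,P^{-1}=R(\Id+hG),\qquad \|G\|_\e+\|\nabla R\|_\e\le C .
\end{equation}
The maps $R\circ\rho_\e$ are bounded in $W^{1,2}(\Omega)$, and their $x_2$-derivatives tend to zero. This gives the subsequence and the limit $d$.

Set $\Phi_j=R\bar Pe_j$. With integrals over $t\in(-\frac12,\frac12)$, define
\[
\bar y=\int u(\cdot,ht)\,dt,\qquad w=\frac{12}h\int t\,u(\cdot,ht)\,dt,\qquad N=12\int t\,G_\parallel(\cdot,ht)\,dt .
\]
An integration by parts gives $w=6\int(\frac14-t^2)\,\pa_3u(\cdot,ht)\,dt$. Hence \eqref{RG} yields, with errors measured in $\|\cdot\|_\e$,
\begin{equation}\label{moments}
\pa_\alpha\bar y=\Phi_\alpha+O(h),\quad w=\Phi_3+O(h),\quad
\Phi_\alpha\cdot\pa_\beta w=\big(D^T(N-B)D\big)_{\alpha\beta}+O(h),
\end{equation}
and $\|\nabla w\|_\e\le C$.

\emph{Step 2: mollification.} Let $\eta=\e\sqrt h$, so that $h\ll\eta\ll\e^2$ by \eqref{wide}. Let $[v]$ be the convolution of $v$ with a standard mollifier of radius $\eta$; mollified functions are considered on $\rho_\e(\omega)$. We put $y=[\bar y]$.

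Since $\int_{\Omega_\e}|\nabla\Phi_j|^2\le C\e$, Poincar\'e's inequality shows that the mean of $|\Phi_j-[\Phi_j](x)|^2$ over the disc of center $x$ and radius $\eta$ is at most $C\e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{comm}
\big\|[\Phi_j\cdot v]-[\Phi_j]\cdot[v]\big\|_\e\le C\sqrt\e\,\|v\|_\e\quad\text{for all }v\in L^2(\Omega_\e;\R^3).
\end{equation}
The same bound on the oscillation shows that $([\Phi_1]|[\Phi_2]|[\Phi_3])\bar P^{-1}$ is uniformly within $C\sqrt\e$ of $SO(3)$. Moreover, $|\pa_\alpha y-[\Phi_\alpha]|\le C\sqrt\e\,h/\eta$ by \eqref{moments}. Therefore
\[
\pa_\alpha y=[\Phi_\alpha]+o(1),\qquad \nu_y=[\Phi_3]+o(1),\qquad g_y=g+o(1)
\]
uniformly. We also have $\|\pa_\alpha y-\Phi_\alpha\|_\e\le C\eta$. It follows that $y\to d$ on $\omega$ and $\|g_y-g\|_\e\le C\eta=o(\e^2)$.

Write $\approx$ for equality up to $o(1)$ in $\|\cdot\|_\e$. Since $h/\eta\to0$, \eqref{moments} gives $\pa_\beta\pa_\alpha y\approx[\pa_\beta\Phi_\alpha]$ and $[\pa_\beta\Phi_3]\approx[\pa_\beta w]$. By \eqref{comm},
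\[
\pa_\beta(g_y)_{\alpha\gamma}\approx[\pa_\beta(\Phi_\alpha\cdot\Phi_\gamma)]=[\pa_\beta g_{\alpha\gamma}]\approx\pa_\beta g_{\alpha\gamma},
\]
which completes the proof of \eqref{almost}. In the same way,
\[
(A_y)_{\alpha\beta}\approx[\Phi_3\cdot\pa_\beta\Phi_\alpha]=-[\Phi_\alpha\cdot\pa_\beta\Phi_3]
\approx-[\Phi_\alpha]\cdot[\pa_\beta w]\approx-[\Phi_\alpha\cdot\pa_\beta w].
\]
In view of \eqref{moments}, this means that $M_y-B\approx-[N]$.

\emph{Step 3: the energy.} Let $G^\flat=G$ where $|G|\le1/\eta$ and $G^\flat=0$ elsewhere, and define $N^\flat$ from $G^\flat$ as $N$ was defined from $G$. The function $k=\int|G(\cdot,ht)|^2dt$ satisfies $\int_{\Omega_\e}k\le C\e$ and $|N-N^\flat|\le C\eta k$. Hence
\[
\|[N-N^\flat]\|_\e^2\le C\eta^2\,\sup[k]\;\frac1\e\int_{\Omega_\e}k\le C\e ,
\]
and $M_y-B\approx-[N^\flat]$. Since $hG^\flat\to0$ uniformly, Taylor's formula gives
\[
h^{-2}W(\Id+hG)\ge\tfrac12Q_3(G^\flat)-o(1)|G|^2\ge12\,Q(G^\flat_\parallel)-o(1)|G|^2 .
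\]
The orthogonal projection of $G^\flat_\parallel$ onto the functions that are linear in $t$ is $tN^\flat$. Therefore
\begin{equation}\label{lowN}
\EE_\e(u)\ge\frac1\e\int_{\Omega_\e}Q(N^\flat)\det D\,dx-o(1).
\end{equation}
Jensen's inequality $Q([N^\flat])\le[Q(N^\flat)]$ concludes the proof.
\end{proof}

The next lemma restates the lower bound in the known plate limit at fixed width; see \cite{KS,BLS,MM}.

\begin{lemma}\label{plate}
For every small $\e$ there is $h_0(\e)\in(0,\e^3)$ with the following property. If $h\le h_0(\e)$ and $\EE_\e(u)\le\e^{-1/2}$, then there is an isometric immersion $y\in W^{2,2}(\Omega_\e;\R^3)$ with
\[
E_\e(y)\le\EE_\e(u)+\e,\qquad \|\nabla u-(\nabla y|\nu_y)\|_\e\le\e .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_h$ with $h\to0$ and $\e$ fixed. Step~1 above applies to them, with constants depending on $\e$; the projection is possible because $\dist^2(\tilde R,SO(3))\le C\sqrt\e$. Along a subsequence, $R$ converges weakly in $W^{1,2}$ and $N$ weakly in $L^2$. By \eqref{moments}, the limits satisfy $R\bar P=(\nabla y|\nu_y)$ for an isometric immersion $y\in W^{2,2}$, and $M_y-B=-N$. If $G$ is truncated at the level $h^{-1/2}$, then \eqref{lowN} holds and $N^\flat$ has the same weak limit as $N$. Thus $\liminf_h\EE_\e(u_h)\ge E_\e(y)$ and $\|\nabla u_h-(\nabla y|\nu_y)\|_\e\to0$, a contradiction.
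\end{proof}

In the opposite direction we use the standard Kirchhoff--Love ansatz.

\begin{lemma}\label{up}
Let $y_\e\in W^{2,\infty}(\Omega_\e;\R^3)$ be almost isometric, with $y_\e\to d$. Assume that, for some $M\in L^2(I;\R^{2\times2}_{\rm sym})$,
\begin{equation}\label{good}
\|g_{y_\e}-g\|_\e=o(h),\qquad h\|\nabla^2y_\e\|_{L^\infty}\to0,\qquad M_{y_\e}\circ\rho_\e\to M\ \text{ in }L^2(\Omega).
\end{equation}
Then there are $u_\e\to d$ with $\limsup_\e\EE_\e(u_\e)\le\int_IQ(M-B_0)\det D_0\,dx_1$.
\end{lemma}

\begin{proof}
The field $F=(\nabla y_\e|\nu_{y_\e})\bar P^{-1}$ is Lipschitz, and $F=R(\Id+O(|g_{y_\e}-g|))$ with $R(x)\in SO(3)$. For $z\in C^\infty(\ov I;\R^3)$ let
\[
u_\e=y_\e+x_3\nu_{y_\e}+\tfrac12x_3^2\,Fz(x_1).
\]
Since $\nabla\nu_y=-\nabla y\,g_y^{-1}A_y$, we have
\[
R^T\nabla u_\e P^{-1}=\Id+x_3(\hat B-\hat M_{y_\e}+z\otimes e_3)+O(|g_{y_\e}-g|)+O\big(h(h+|g_{y_\e}-g|)(1+|\nabla^2y_\e|)\big).
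\]
This tends to $\Id$ uniformly, and the two error terms are $o(h)$ in $\|\cdot\|_\e$. So $u_\e\to d$ and
\[
\EE_\e(u_\e)\to\frac1{24}\int_IQ_3(\hat B_0-\hat M+z\otimes e_3)\det D_0\,dx_1 .
\]
Approximate the optimal $z$ in $L^2(I)$ and take a diagonal sequence.
\end{proof}

\section{Compactness and $\Gamma$-limit}\label{scomp}

Let $\Gamma^\gamma_{\alpha\beta}$ be the Christoffel symbols of $g$. The class of admissible frames is
\[
\cA=\Big\{d\in W^{1,2}(I;\R^{3\times3}):\ d\,\bar P(\cdot,0)^{-1}\in SO(3),\quad d_1'\cdot d_2=\big(\pa_1g_{12}-\tfrac12\pa_2g_{11}\big)(\cdot,0)\Big\}.
\]
The last condition prescribes the geodesic curvature of the centerline. For $d\in\cA$ we set
\[
\mu=d_1'\cdot d_3,\qquad\tau=d_2'\cdot d_3 .
\]
With $(A_{11},A_{12})=(\mu,\tau)$, the frame solves the linear system
\begin{equation}\label{ode}
d_\alpha'=\Gamma^\gamma_{1\alpha}d_\gamma+A_{1\alpha}d_3,\qquad d_3'=-A_{1\alpha}g^{\alpha\gamma}d_\gamma .
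\end{equation}
Hence every pair $(\mu,\tau)\in L^2(I;\R^2)$ determines a frame in $\cA$, uniquely up to a constant rotation. If the initial value is fixed, weak convergence of $(\mu,\tau)$ implies uniform convergence of $d$.

\begin{lemma}\label{compact}
Let $(y_\e)$ be almost isometric, with $\sup_\e E_\e(y_\e)<\infty$. Up to a subsequence, $y_\e\to d\in\cA$, the maps $(\nabla y_\e)\circ\rho_\e$ converge weakly in $W^{1,2}(\Omega)$, and
\[
A_{y_\e}\circ\rho_\e\weak\begin{pmatrix}\mu&\tau\\ \tau&\gamma\end{pmatrix}\quad\text{in }L^2(\Omega)
\]
for some $\gamma\in L^2(\Omega)$. Moreover,
\begin{equation}\label{gauss}
(\det M_{y_\e})\circ\rho_\e\to K_0\quad\text{in the sense of distributions on }\Omega .
\end{equation}
The same holds on any rectangle $\omega\subset\Omega$.
\end{lemma}

\begin{proof}
Write $y=y_\e$. We have
\begin{equation}\label{gf}
\pa_\alpha\pa_\beta y=\Gamma^\gamma_{\alpha\beta}[g_y]\,\pa_\gamma y+(A_y)_{\alpha\beta}\,\nu_y,
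\end{equation}
and by \eqref{almost} the Christoffel symbols of $g_y$ differ from those of $g$ by $o(1)$ in $\|\cdot\|_\e$. The energy bound thus gives $\|\nabla^2y\|_\e\le C$. So $(\nabla y)\circ\rho_\e$ is bounded in $W^{1,2}\cap L^\infty$, and its $x_2$-derivative tends to zero. Along a subsequence, $y\to d=d(x_1)$ and $(\pa_1\pa_\alpha y)\circ\rho_\e\weak d_\alpha'$. Passing to the limit in \eqref{gf}, multiplied by $\pa_2y$ and by $\nu_y$, we find that $d\in\cA$ and identify the first row of the limit of $A_y$.

Set
\[
\mathcal Lg=\pa_1\pa_2g_{12}-\tfrac12\pa_2^2g_{11}-\tfrac12\pa_1^2g_{22},\qquad
\Theta[g]=g_{\gamma\delta}\big(\Gamma^\gamma_{11}\Gamma^\delta_{22}-\Gamma^\gamma_{12}\Gamma^\delta_{12}\big),
\]
so that $K\det g=\mathcal Lg-\Theta[g]$. The identity $\pa_1^2y\cdot\pa_2^2y-|\pa_1\pa_2y|^2=\mathcal Lg_y$ holds for smooth maps, and hence in distributions for $W^{2,2}$ maps. Together with \eqref{gf} it gives
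\[
\det A_y-K\det g=\mathcal L(g_y-g)-\big(\Theta[g_y]-\Theta[g]\big).
\]
Compose with $\rho_\e$ and test with $\varphi\in C_c^\infty(\Omega)$. The first term on the right contributes at most $C_\varphi\e^{-2}\|g_y-g\|_\e\to0$, and the second tends to zero in $L^1(\Omega)$. This proves \eqref{gauss}.
\end{proof}

Following \cite{FHMP2}, let
\[
\alpha^\pm=\max\{\alpha>0:\ Q(M)\pm\alpha\det M\ge0\text{ for all }M\in\R^{2\times2}_{\rm sym}\}.
\]
For $x_1\in I$ and symmetric $M$ we define
\[
f(x_1,M)=\Big(Q(M-B_0)+\alpha^+(\det M-K_0)^++\alpha^-(\det M-K_0)^-\Big)\det D_0,
\]
and
\begin{equation}\label{Qbar}
\ov Q(x_1,\mu,\tau)=\min\Big\{f(x_1,M):\ M=D_0^{-T}\begin{pmatrix}\mu&\tau\\ \tau&\gamma\end{pmatrix}D_0^{-1},\ \gamma\in\R\Big\}.
\end{equation}
Where $K_0\le0$ we put $\ov Q_0=\ov Q$. Where $K_0>0$ we define $\ov Q_0$ by \eqref{Qbar} with the additional constraint $\det M\ge K_0$; in particular $\ov Q_0=+\infty$ there if $\mu=0$. Since $\det M$ is affine in $\gamma$, the function to be minimized is strictly convex in $\gamma$, and in both cases the minimizer is unique and measurable. For $d\in\cA$ let
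\[
J(d)=\int_I\ov Q(x_1,\mu,\tau)\,dx_1 .
\]
We set $J_0(d)=\int_I\ov Q_0(x_1,\mu,\tau)\,dx_1$ if $\mu$ has a.e.\ constant sign on each connected component of $\{K_0>0\}$, and $J_0(d)=+\infty$ otherwise. Clearly $J\le J_0$, and $J=J_0$ if $K_0\le0$ on $I$.

\begin{theorem}\label{thm3d}
Let $g$ be any smooth metric and let $h/\e^2\to0$.
\begin{enumerate}[(i)]
\item If $\sup_\e\EE_\e(u_\e)<\infty$, a subsequence of $(u_\e)$ converges to some $d\in\cA$.
\item If $u_\e\to d\in\cA$, then $\liminf_{\e\to0}\EE_\e(u_\e)\ge J(d)$.
\item If also $h/\e^5\to\infty$, then for every $d\in\cA$ there are $u_\e\to d$ with $\EE_\e(u_\e)\to J(d)$.
\end{enumerate}
\end{theorem}

We say that $g$ satisfies (H) if one of the following holds:
\begin{enumerate}[(H1)]
\item $g$ is flat near the centerline;
\item $K_0$ has no zeros in $\ov I$;
\item $g$ is real analytic near the centerline, and no zero of $K_0$ in $I$ is a local minimum point of $K_0$.
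\end{enumerate}
Condition (H3) covers all analytic metrics for which $K_0$ has only simple zeros, and all those with $K_0\le0$ and $K_0\not\equiv0$.

\begin{theorem}\label{thm2d}
Let $g$ be any smooth metric.
\begin{enumerate}[(i)]
\item If $y_\e\in W^{2,2}(\Omega_\e;\R^3)$ are isometric immersions and $y_\e\to d\in\cA$, then $\liminf_{\e\to0}E_\e(y_\e)\ge J_0(d)$.
\item If $g$ satisfies {\rm(H)}, then for every $d\in\cA$ there are isometric immersions $y_\e\to d$ with $E_\e(y_\e)\to J_0(d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmthin}
Let $h/\e^2\to0$.
\begin{enumerate}[(i)]
\item If $g$ satisfies {\rm(H)} and $K_0\le0$ on $I$, then $\EE_\e$ $\Gamma$-converges to $J$, with no further restriction on $h$.
\item For every smooth metric there is a function $h_0(\e)>0$ such that, if $h\le h_0(\e)$ and $u_\e\to d\in\cA$, then $\liminf_{\e\to0}\EE_\e(u_\e)\ge J_0(d)$. If $K_0$ is positive somewhere, $J$ is therefore not the $\Gamma$-limit for such $h$.
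\item If $g$ satisfies {\rm(H)} and $h\le h_0(\e)$, then $\EE_\e$ $\Gamma$-converges to $J_0$.
\end{enumerate}
\end{theorem}

The proofs are given in Section~\ref{sproof}. In Theorem~\ref{thm2d}, $Q$ may be any positive definite quadratic form. The field $B$ may also depend on $\e$, since the proof only uses that $B\circ\rho_\e$ converges in $L^2(\Omega)$ to a function of $x_1$. For $D=\nabla\chi$ with $\chi$ smooth, one recovers the theorem of \cite{FHMP2}.

\begin{example}
Let $Q(M)=|M|^2$, $D_0=\Id$ and $B_0=0$. Then $\alpha^\pm=2$ and
\[
f=\max\big\{(\mu+\gamma)^2-2K_0,\ (\mu-\gamma)^2+4\tau^2+2K_0\big\}.
\]
Minimizing in $\gamma$ gives
\[
\ov Q=\begin{cases}\mu^2+2\tau^2+\dfrac{(\tau^2+K_0)^2}{\mu^2}&\text{if }\mu^2>|\tau^2+K_0|,\\[2ex]
2\tau^2+2|\tau^2+K_0|&\text{if }\mu^2\le|\tau^2+K_0|.\end{cases}
\]
Where $K_0>0$, the density $\ov Q_0$ is given by the first expression for all $\mu\ne0$. The singularity of the Sadowsky energy, which relaxation removes in the flat case \cite{FHMP1}, thus survives for inextensible ribbons of positive curvature.
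\end{example}

\begin{example}
Let $Q(M)=|M|^2$, $D_0=\Id$ and $K_0>0$ on $\ov I$, and let $B_0=\vartheta(x_1)\Id$, where $\vartheta$ takes both signs. Let $\Sigma^+$ and $\Sigma^-$ be the positive definite and the negative definite sheet of $\{\det M=K_0\}$. The decomposition \eqref{split} below shows that
\[
\min J=\int_I\min_\pm\dist^2(B_0,\Sigma^\pm)\,dx_1,\qquad
\min J_0=\min_\pm\int_I\dist^2(B_0,\Sigma^\pm)\,dx_1 .
\]
The matrix $\vartheta\Id$ is strictly closer to the sheet with the sign of $\vartheta$, so $\min J<\min J_0$. Hence $\inf\EE_\e$ has different limits for $\e^5\ll h\ll\e^2$ and for $h\le h_0(\e)$.
\end{example}

\begin{remark}
Theorem~\ref{thm2d}(ii) is false without some hypothesis such as (H), even for analytic metrics. Suppose that $K=x_2^2$, or that $K=x_1^2+x_2^2$ with $0\in I$. In both cases $K>0$ on the upper half of $\Omega_\e$. By the regularity theorem recalled in Section~\ref{sproof}, $(A_{y_\e})_{11}$ has one sign there. Its weak limit $\mu$ does not depend on $x_2$, so it cannot change sign in $I$. Yet $J_0$ is finite on some frames for which it does.
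\end{remark}

\section{Relaxation of the determinant constraint}\label{srelax}

A \emph{step datum} is a step function $(\mu,\tau):I\to\R^2$ with $\mu\ne0$ everywhere. For $\mu\ne0$, let $M[\mu,\tau]$ be the unique matrix of the form appearing in \eqref{Qbar} whose determinant is $K_0$. We set
\[
\mathcal F(\mu,\tau)=\int_IQ(M[\mu,\tau]-B_0)\det D_0\,dx_1 .
\]
The first part of the next lemma is essentially the relaxation result of \cite[Section~5]{FHMP2}, and the laminates are those of \cite{FHMP2,Sav}. We give the proof because we need to keep track of signs.

\begin{lemma}\label{relax}
Let $d\in\cA$ have bending $\mu$ and twist $\tau$.
\begin{enumerate}[(i)]
\item There are step data $(\mu_k,\tau_k)\weak(\mu,\tau)$ in $L^2(I)$ with $\mathcal F(\mu_k,\tau_k)\to J(d)$.
\item Suppose that $J_0(d)<\infty$ and that $\{K_0>0\}$ has finitely many components. Then there are step data $(\mu_k,\tau_k)\weak(\mu,\tau)$ with $\mathcal F(\mu_k,\tau_k)\to J_0(d)$, such that $\mu_k$ has constant sign on each component.
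\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(x_1)$ be the minimizer in the definition of $\ov Q$, respectively of $\ov Q_0$. Since its energy is finite, $M\in L^2(I)$.

By the maximality of $\alpha^\pm$, there are symmetric matrices $V^\pm\ne0$ with $Q(V^\pm)\pm\alpha^\pm\det V^\pm=0$. In particular $\det V^+<0<\det V^-$. Take $V=V^+$ where $\det M>K_0$, and $V=V^-$ where $\det M<K_0$. The quadratic polynomial $s\mapsto\det(M+sV)-K_0$ has roots $s_-<0<s_+$, with $|s_\pm|\le C(1+|M|)$. Between the roots it does not change sign, so $s\mapsto f(x_1,M+sV)$ is affine there. Put $M_\pm=M+s_\pm V$, and $M_\pm=M$ where $\det M=K_0$. Then $M_\pm\in L^2(I)$, $\det M_\pm=K_0$, and for a measurable $\theta:I\to[0,1]$,
\begin{equation}\label{split}
M=\theta M_-+(1-\theta)M_+,\qquad f(\cdot,M)=\theta f(\cdot,M_-)+(1-\theta)f(\cdot,M_+).
\end{equation}
In case (ii), at points where $K_0>0$, the determinant is positive on the whole segment $[M_-,M_+]$. So $M_\pm$ are definite there, with the sign of $\mu$.

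Choose sets whose indicator functions converge weakly$^*$ to $\theta$. Let $M_k=M_-$ on the $k$-th set and $M_k=M_+$ elsewhere. Then $\det M_k=K_0$, $M_k\weak M$, and $\int_If(\cdot,M_k)\to\int_If(\cdot,M)$.

It remains to approximate each $M_k$ strongly in $L^2$ by fields that come from step data. For every $x_1$, the matrices $M[\mu',\tau'](x_1)$ with $\mu'\ne0$ are dense in $\{\det=K_0(x_1)\}$. Enumerate the rational pairs $(\mu',\tau')$ with $\mu'\neq0$. At each $x_1$, select the first pair for which $M[\mu',\tau']$ is within a given distance of $M_k$; in case (ii), require also $\sgn\mu'=\sgn\mu$ on $\{K_0>0\}$. Replace all but finitely many of the selected values by $(\sgn\mu',0)$. Finally, approximate the sets on which the remaining values are taken by finite unions of intervals; in case (ii), do so separately in each component of $\{K_0>0\}$. By dominated convergence, these two changes can be made arbitrarily small in $L^2$.
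\end{proof}

\section{Immersions near the centerline}\label{simm}

In this section we use positively oriented Fermi coordinates based on the centerline, again denoted by $(x_1,x_2)$. In them
\[
g=p^2dx_1^2+dx_2^2,\qquad p(x_1,0)=1 .
\]
The change of coordinates fixes the centerline. It maps $\Omega_\e$ into $\tilde I\times(-C_0\e,C_0\e)$, where $C_0$ is a constant and $\tilde I$ is a compact interval slightly larger than $\ov I$.

Consider, more generally, a metric $p^2dx_1^2+q^2dx_2^2$. Let $a,b,c$ be the $11$, $12$, $22$ components of a symmetric form in the frame $(\pa_1/p,\pa_2/q)$. The Gauss--Codazzi equations are
\begin{equation}\label{GC}
\begin{aligned}
p\,\pa_2a&=q\,\pa_1b+2b\,\pa_1q+(c-a)\,\pa_2p,\\
p\,\pa_2b&=q\,\pa_1c-2b\,\pa_2p+(c-a)\,\pa_1q,\\
ac-b^2&=K=-\frac1{pq}\Big(\pa_1\frac{\pa_1q}p+\pa_2\frac{\pa_2p}q\Big).
\end{aligned}
\end{equation}
By Bonnet's theorem, a smooth solution on a rectangle is the second fundamental form of a smooth isometric immersion; see \cite{HH}. Where $a\ne0$ we substitute $c=(K+b^2)/a$ and regard \eqref{GC} as an evolution system in $x_2$ for $(a,b)$. For $q=1$ its principal matrix has the eigenvalues $(b\pm\sqrt{-K})/(pa)$. The system is thus strictly hyperbolic where $K<0$ and elliptic where $K>0$. The negative of a solution is a solution.

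Let $\sigma:\tilde I\to\{\pm1\}$ have finitely many jumps $t_1<\dots<t_n$, all in $I$. Let $a_0,b_0$ be real polynomials with
\[
a_0>0\ \text{ on }\tilde I,\qquad b_0(t_i)=0\ \text{ for all }i,
\]
and put $c_0=(K_0+b_0^2)/a_0$. We call $\sigma(a_0,b_0,c_0)$ a \emph{polynomial datum}. It defines a symmetric form along the centerline, and hence a matrix field $M^*\in L^\infty(I)$ in the notation of Section~\ref{senergy}.

For a step datum $(\mu,\tau)$, the Fermi components $(a,b)$ of $M[\mu,\tau]$ are piecewise continuous, and $a=\mu$. By the Weierstrass theorem, $(\sgn\mu)(a,b)$ is a bounded a.e.\ limit of pairs $(a_0,b_0)$ as above, with $a_0$ bounded below by a positive constant. Therefore
\begin{equation}\label{dense}
\text{$M[\mu,\tau]$ is an $L^2$ limit of fields $M^*$ with $\sigma=\sgn\mu$.}
\end{equation}

\begin{lemma}\label{reflect}
Let $y$ be a smooth isometric immersion of a rectangle around the centerline, with metric $p^2dx_1^2+q^2dx_2^2$ and with $a\ne0$. Suppose that $b(t,0)=0$, and that $\pa_1q=K=\pa_1K=0$ on the segment $\{x_1=t\}$. Then there is an isometric immersion of class $W^{2,\infty}_{\rm loc}$ whose second fundamental form is $A_y$ for $x_1<t$ and $-A_y$ for $x_1>t$.
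\end{lemma}

\begin{proof}
On the segment we have $c=b^2/a$ and $\pa_1c=(2a\,\pa_1b-b\,\pa_1a)\,b/a^2$. The second equation in \eqref{GC} is then a homogeneous linear ordinary differential equation for $b(t,\cdot)$. So $b=c=0$ on the segment, and $\nu_y$ is constant there. The image of the segment therefore lies in a plane which is tangent to $y$ at each of its points. Compose $y$ on $\{x_1>t\}$ with the reflection in this plane. The new map and its gradient are continuous across the segment. The reflection preserves the metric and reverses the second fundamental form.
\end{proof}

\begin{proposition}\label{approx}
Let $g$ be smooth and $\e^5\ll h\ll\e^2$. For every polynomial datum there is an almost isometric sequence $y_\e\in W^{2,\infty}(\Omega_\e;\R^3)$ that satisfies \eqref{good} with $M=M^*$.
\end{proposition}

\begin{proof}
Set $r=\sqrt\e$ and $\lambda=(h\e)^{1/3}$. Then
\begin{equation}\label{scales}
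\frac{\e^2}\lambda=\frac{\lambda^5}{h^2}=\Big(\frac{\e^5}h\Big)^{1/3}\to0 .
\end{equation}
We construct an exact immersion of a nearby analytic metric to which Lemma~\ref{reflect} applies at every $t_i$.

\emph{Step 1: the modified metric.} Extend $p$ from a neighborhood of $\tilde I\times\{0\}$ to a function in $C_c^\infty(\R^2)$. Let $\tilde p$ be its convolution with $r^{-2}k(\cdot/r)$, where $k$ is real and its Fourier transform is smooth, compactly supported and equal to $1$ near the origin. Then $\tilde p$ is entire, and each of its derivatives is bounded on $\{|\operatorname{Im}z_1|,|\operatorname{Im}z_2|\le r\}$ uniformly in $\e$. All moments of $k$ of positive order vanish, so $\|\tilde p-p\|_{C^2(\R^2)}\le C\e^6$.

Let
\[
\pi(x_1)=\prod_{i=1}^n(x_1-t_i),\qquad \varrho=(\lambda^2+\pi^2)^{1/2}.
\]
Let $Z(x_1,x_2)$ be the Hermite interpolation polynomial in $x_1$, of degree less than $4n$, such that
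\[
Z=\pa_1Z=0,\qquad \pa_1^2Z=\tilde p\,\pa_2^2\tilde p,\qquad
\pa_1^3Z=\tilde p\,\pa_1\pa_2^2\tilde p+2\,\pa_1\tilde p\,\pa_2^2\tilde p\qquad\text{at }x_1=t_i .
\]
If $n=0$, we take $\pi=1$ and $Z=0$. The conditions ensure that $\pa_1(\pa_1Z/\tilde p)-\pa_2^2\tilde p=O((x_1-t_i)^2)$. Moreover $Z/\pi^2$ is a polynomial in $x_1$, whose coefficients are holomorphic in $x_2$ and uniformly bounded, with their derivatives, for $|x_2|\le r$. Define
\[
q=1-\frac{\lambda^4}{\varrho^4}\,Z,\qquad \tilde g=\tilde p^2dx_1^2+q^2dx_2^2,
\]
and let $\tilde K$ be the curvature of $\tilde g$. For fixed $\e$ we have $q=1-Z+O((x_1-t_i)^4)$. The last line of \eqref{GC} then shows that
\begin{equation}\label{flatline}
\pa_1q=\tilde K=\pa_1\tilde K=0\quad\text{on }\{x_1=t_i\}.
\end{equation}

Fix $\bar x\in\tilde I$ and write $\bar\varrho=\varrho(\bar x)$. Let $\theta>0$ be a small constant, depending only on $\tilde I$ and the datum. For complex $z_1$ with $|z_1-\bar x|\le4\theta\bar\varrho$ we have $|\varrho^2(z_1)-\bar\varrho^2|\le\bar\varrho^2/4$ and $|\pi(z_1)|\le C\bar\varrho$. Cauchy's estimates give
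\begin{equation}\label{qest}
|\pa_1^j\pa_2^l(q-1)|\le C\lambda^4\bar\varrho^{-2-j}\qquad\text{for }j+l\le2,\ |z_1-\bar x|\le2\theta\bar\varrho,\ |z_2|\le r .
\end{equation}
Since $\bar\varrho\ge\lambda$, we get $|q-1|\le C\lambda^2$, $|\nabla q|\le C\lambda$ and $|\nabla^2q|\le C$ there. The zeros of $\pi$ are simple, so
\begin{equation}\label{ints}
\int_{\tilde I}\varrho^{-2}\,dx_1\le C\lambda^{-1},\qquad\int_{\tilde I}\varrho^{-4}\,dx_1\le C\lambda^{-3}.
\end{equation}
Hence $\tilde g-g\to0$ in $C^1$ on the strip $\tilde I\times(-C_0\e,C_0\e)$, and by \eqref{scales}
\begin{equation}\label{stretch}
\|\tilde g-g\|_\e\le C(\e^6+\lambda^{5/2})=o(h).
\end{equation}

\emph{Step 2: the Cauchy problem.} We solve \eqref{GC} for $\tilde g$ with the data
\[
a(x_1,0)=a_0(x_1)+\frac{\Lambda\e}{\varrho(x_1)},\qquad b(x_1,0)=b_0(x_1),
\]
where the constant $\Lambda$ will be fixed below. The added term makes the solution exist across the whole width near the points $t_i$. For $\bar x\in\tilde I$ let
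\[
m=a(\bar x,0),\qquad\delta=\theta\min\{\bar\varrho,r\}.
\]
If $\e$ is small, depending on $\Lambda$, then for all $\bar x$
\begin{equation}\label{mdelta}
m\ge\min_{\tilde I}a_0,\qquad\theta\Lambda\e\le m\delta\le r,\qquad m^2\delta\le C\Big(r+\frac{\Lambda^2\e^2}\lambda\Big)\le1 .
\end{equation}
Put $x_1=\bar x+\delta\xi$, $x_2=m\delta\zeta$, $a=m\tilde a$ and $c=\tilde c/m$, so that $\tilde c=(\tilde K+b^2)/\tilde a$. The system becomes
\begin{align*}
\tilde p\,\pa_\zeta\tilde a&=q\,\pa_\xi b+2\delta b\,\pa_1q+\Big(\frac\delta m\tilde c-m\delta\tilde a\Big)\pa_2\tilde p,\\
\tilde p\,\pa_\zeta b&=q\,\pa_\xi\tilde c-2m\delta b\,\pa_2\tilde p+\big(\delta\tilde c-m^2\delta\tilde a\big)\pa_1q .
\end{align*}
On the complex polydisc $\{|\xi|<2,\ |\zeta|<1\}$ we have $\tilde p=1+O(r)$. By \eqref{qest} and \eqref{mdelta}, the function $\tilde K$ and all the coefficients above are holomorphic and bounded there. Hence $\pa_\xi\tilde K$ is bounded for $|\xi|<1$. For $|\xi|<1$ the data are holomorphic, with $|\tilde a(\xi,0)-1|\le\frac12$ and $|b(\xi,0)|\le C$. None of these bounds depends on $\bar x$, $\e$ or $\Lambda$.

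In the majorant proof of the Cauchy--Kovalevskaya theorem \cite{Jo}, the radius of convergence and the size of the solution depend only on such bounds. So there are $\zeta_0>0$ and $C$, independent of $\bar x$, $\e$ and $\Lambda$, and a holomorphic solution on $\{|\xi|,|\zeta|<\zeta_0\}$, real at real points, with
\begin{equation}\label{CK}
|\tilde a(\xi,\zeta)-\tilde a(\xi,0)|+|b(\xi,\zeta)-b(\xi,0)|\le C|\zeta|\le\tfrac14 .
\end{equation}
Fix $\Lambda$ so that $\zeta_0\theta\Lambda\ge2C_0$. The solutions belonging to different points $\bar x$ have the same Taylor series along the centerline, so they agree on overlaps. By \eqref{mdelta} they define a smooth solution, with $a>0$, on a neighborhood of $\tilde I\times[-C_0\e,C_0\e]$. There
\begin{equation}\label{dom}
|a|\le C(1+\e/\varrho),\qquad|b|+|c|\le C .
\end{equation}

\emph{Step 3: conclusion.} Let $\bar x\notin\{t_i\}$ be fixed and $|x_2|\le C_0\e$. As $\e\to0$ we have $m\to a_0(\bar x)$, $\delta=\theta r$ eventually, and $\zeta\to0$. Also $\tilde K(\bar x,x_2)\to K_0(\bar x)$, by \eqref{qest}. Thus \eqref{CK} gives
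\[
\sup_{|x_2|\le C_0\e}\big|(a,b,c)(\bar x,x_2)-(a_0,b_0,c_0)(\bar x)\big|\to0 .
\]
By \eqref{ints} and \eqref{scales}, $\e/\varrho\to0$ in $L^2(\tilde I)$. In view of \eqref{dom}, the supremum above therefore tends to zero in $L^2(\tilde I)$.

Take the isometric immersion of $\tilde g$ given by Bonnet's theorem. By \eqref{flatline} and $b_0(t_i)=0$, Lemma~\ref{reflect} can be applied successively at $t_1,\dots,t_n$. After a global reflection if necessary, we obtain $y_\e$ with $g_{y_\e}=\tilde g$ and second fundamental form $\sigma(a,b,c)$. This sequence is almost isometric and satisfies the first condition in \eqref{good}, by Step~1. The second follows from $h\|\nabla^2y_\e\|_{L^\infty}\le Ch(1+\e/\lambda)\to0$. Finally, the point $\rho_\e(x)$ has Fermi coordinates $(x_1+O(\e),O(\e))$, the first of which has $x_1$-derivative $1+O(\e)$, and the datum is piecewise continuous. Hence $M_{y_\e}\circ\rho_\e\to M^*$ in $L^2(\Omega)$.
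\end{proof}

We turn to exact immersions of $g$. We use local existence and uniqueness of smooth solutions for strictly hyperbolic quasilinear systems in one space variable, and interior regularity for elliptic systems; see \cite{Tay}.

\begin{proposition}\label{exact}
Let $g$ satisfy {\rm(H)}, and let a polynomial datum be given. Unless {\rm(H1)} holds, assume that $K_0(t_i)<0$ for every $i$. Then $M^*$ is an $L^2(I)$ limit of traces $M_y(\cdot,0)$ of piecewise smooth isometric immersions $y\in W^{2,\infty}$, each defined on some neighborhood of the centerline.
\end{proposition}

\begin{proof}
Here $q=1$.

\emph{Step 1: a solution with $a>0$.} We find a smooth solution $U=(a,b)$ of \eqref{GC} near the centerline whose trace is equal, or uniformly as close as we wish, to $(a_0,b_0)$. Under (H3) this follows from the Cauchy--Kovalevskaya theorem. If $K_0<0$, it follows from the hyperbolic theory. If $g$ is flat, the substitution $b=\beta a$ reduces the system to
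\[
p\,\pa_2\beta=\beta\,\pa_1\beta-\beta(1+\beta^2)\,\pa_2p,\qquad
p\,\pa_2a=\pa_1(\beta a)+(\beta^2-1)\,a\,\pa_2p,
\]
and these equations are solved one after the other by characteristics.

There remains the case $K_0>0$. Write the system as $\mathcal N(U)=0$, and let $U_0(x)=(a_0,b_0)(x_1)$. The linearization $L$ of $\mathcal N$ at $U_0$ is elliptic near $\tilde I\times\{0\}$. Let $\mathcal P$ be a parametrix, so that $L\mathcal P=\Id+T$ there, with $\mathcal P$ and $T$ bounded from $L^4$ to $W^{1,4}\subset L^\infty$. If $v$ is supported in $S=\tilde I\times(-s,s)$, then
\[
\|Tv\|_{L^4(S)}\le Cs^{1/4}\|v\|_{L^4(S)} .
\]
Fix $s$ small. A Neumann series shows that $L:W^{1,4}(S)\to L^4(S)$ has a bounded right inverse. The map $\mathcal N$ is $C^1$ near $U_0$ between these spaces. As $s'\to0$, the function $\mathcal N(U_0)\mathbf 1_{\{|x_2|>s'\}}$ tends to $\mathcal N(U_0)$ in $L^4(S)$. By the implicit function theorem, it equals $\mathcal N(U)$ for some $U$, and $U\to U_0$ in $W^{1,4}(S)$, hence uniformly. On $\{|x_2|<s'\}$ we have $\mathcal N(U)=0$, and $U$ is smooth in the interior by elliptic regularity.

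\emph{Step 2: changes of sign.} In the flat case the trace of $U$ equals $(a_0,b_0)$, and Lemma~\ref{reflect} applies at each $t_i$. In the other cases we modify $\sigma U$ near each $t=t_i$, where $K<0$.

Where $c\ne0$, \eqref{GC} is also a strictly hyperbolic evolution system in $x_1$ for $(b,c)$. Solve it near $(t,0)$ with the data
\[
c(t,x_2)=1,\qquad b(t,x_2)=\sqrt{\kappa x_2-K(t,x_2)},
\]
where $\kappa\in\R$, so that $a(t,x_2)=\kappa x_2$. At $(t,0)$ the first equation gives $\pa_1b=\kappa-\pa_2p$, and the third gives
\[
\pa_1a=\pa_1K+2\sqrt{-K}\,(\kappa-\pa_2p).
\]
Choose $\kappa$ so that $\pa_1a$ is nonzero and has the sign of the jump of $\sigma$. We obtain a smooth solution $U^*$ near $(t,0)$ for which $a(x_1,0)$ has the sign of $\sigma(x_1)$ when $x_1\neq t$ is close to $t$.

Take $s$ and $s'$ small. We keep $U^*$ for $|x_1-t|\le s$, and $\sigma U$ for $|x_1-t|\ge s+s'$. On the two remaining intervals, interpolate between the traces of $(a,b)$ by means of a cutoff function that is constant near the endpoints. The interpolated $a$ does not vanish, so the hyperbolic Cauchy problem in $x_2$ has a smooth local solution with these data. By local uniqueness, it coincides with $U^*$ and with $\sigma U$, respectively, near the endpoints. The pieces thus form a smooth solution of \eqref{GC} near the centerline.

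The trace of $(a,b,c)$ has been changed by at most $C\sqrt s+C(s)\sqrt{s'}$ in $L^2$. This is as small as we wish if we choose first $s$ and then $s'$. Bonnet's theorem concludes the proof.
\end{proof}

\section{Proof of the $\Gamma$-convergence results}\label{sproof}

We begin with a lower bound for almost isometric sequences. Let $(y_\e)$ be the subsequence given by Lemma~\ref{compact} on a rectangle $\omega$, and let $M$ be the weak limit of $M_\e=M_{y_\e}\circ\rho_\e$. We claim that
\begin{equation}\label{lsc}
\liminf_{\e\to0}E_\e(y_\e;\omega)\ge\int_\omega f(x_1,M)\,dx .
\end{equation}
Let $\varphi\in C_c^\infty(\omega)$ satisfy $-\alpha^-\le\varphi\le\alpha^+$. By \eqref{gauss},
\[
E_\e(y_\e;\omega)=\int_\omega\Big(Q(M_\e-B_0)+\varphi\,(\det M_\e-K_0)\Big)\det D_0\,dx+o(1).
\]
The quadratic part of the integrand is nonnegative, so the integral is convex and continuous in $M_\e\in L^2$, and therefore weakly lower semicontinuous. Pass to the limit. Then let $\varphi$ tend almost everywhere to $\alpha^+$ on $\{\det M>K_0\}$ and to $-\alpha^-$ on the complement. This proves \eqref{lsc}.

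\begin{proof}[Proof of Theorem~\ref{thm3d}(i), (ii)]
Part (i) follows from Lemmas~\ref{down} and~\ref{compact}, since $\omega\Subset\Omega$ is arbitrary. For (ii), pass to a subsequence with bounded energy that attains the lower limit. Lemma~\ref{down} and \eqref{lsc} give
\[
\liminf_{\e\to0}\EE_\e(u_\e)\ge\int_\omega f(x_1,M)\,dx\ge\int_\omega\ov Q(x_1,\mu,\tau)\,dx .
\]
Let $\omega$ increase to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2d}(i)]
We may again assume that the energies are bounded and converge, and that $M_\e\weak M$. We use a theorem of Hornung and Vel\v ci\'c \cite[Theorem~2.1]{HV}: a $W^{2,2}$ isometric immersion into $\R^3$ of a smooth metric with positive Gaussian curvature on an open planar set is smooth.

Let $I'$ be an interval compactly contained in $\{K_0>0\}$. For small $\e$, the map $y_\e$ is smooth on $I'\times(-\e/2,\e/2)$, with $\det M_{y_\e}=K>0$. So $M_{y_\e}$ is definite there, with a single sign $\sigma$, which we may take to be independent of $\e$. For each $\delta\in(0,1)$ and small $\e$, the matrix $M_\e(x)$ with $x_1\in I'$ belongs to the closed convex set
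\[
\{X\in\R^{2\times2}_{\rm sym}:\ \sigma X\ge0,\ \det X\ge(1-\delta)K_0(x_1)\}.
\]
The same is then true of the weak limit. Hence $\det M\ge K_0$ and $\sigma\mu>0$ almost everywhere over $I'$. Since $I'$ is arbitrary, $\mu$ has constant sign on each component of $\{K_0>0\}$, and $f(x_1,M)\ge\ov Q_0(x_1,\mu,\tau)$ almost everywhere in $\Omega$. Now apply \eqref{lsc} with $\omega=\Omega$.
\end{proof}

For the upper bounds we use two observations. First, the $\Gamma$-upper limit is lower semicontinuous with respect to the $L^2$ convergence of $d$. By \eqref{ode}, we may therefore approximate $(\mu,\tau)$ weakly in $L^2$, provided the energies converge. Second, let $(y_\e)$ be almost isometric with $M_{y_\e}\circ\rho_\e\to M(x_1)$ in $L^2$, and let $d\in\cA$ have the bending and twist determined by $M$. By Lemma~\ref{compact} and \eqref{ode}, every limit point of $(y_\e)$ is a constant rotation of $d$. After composing each $y_\e$ with a rotation, we thus have $y_\e\to d$.

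\begin{proof}[Proof of Theorem~\ref{thm3d}(iii)]
By Lemma~\ref{relax}(i) and \eqref{dense}, it suffices to consider a frame whose bending and twist come from a polynomial datum, and to bound the $\Gamma$-upper limit there by $\int_IQ(M^*-B_0)\det D_0\,dx_1$. This follows from Proposition~\ref{approx} and Lemma~\ref{up}. Part (ii) turns the upper bound into convergence of the energies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2d}(ii)]
Suppose first that $J_0(d)<\infty$. Under (H), the set $\{K_0>0\}$ has finitely many components. By Lemma~\ref{relax}(ii) and \eqref{dense}, we reduce to polynomial data whose jump points satisfy $K_0(t_i)\le0$. Under (H2) this means $K_0(t_i)<0$. Under (H3), if $K_0(t_i)=0$, there are points arbitrarily close to $t_i$ at which $K_0<0$. We move the jump of the step datum to such a point before applying \eqref{dense}; this changes $M[\mu,\tau]$ by arbitrarily little in $L^2$.

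Proposition~\ref{exact} now reduces the problem to the frame along the centerline of a fixed piecewise smooth isometric immersion $y\in W^{2,\infty}$. Its restrictions $y_\e$ to $\Omega_\e$ converge to that frame, and $M_{y_\e}\circ\rho_\e\to M_y(\cdot,0)$ in $L^2(\Omega)$. Hence
\[
E_\e(y_\e)\to\int_IQ(M_y(\cdot,0)-B_0)\det D_0\,dx_1 ,
\]
which gives the upper bound. Frames with finite $J_0$ are dense in $\cA$ for the $L^2$ distance only up to the sign constraint, so the case $J_0(d)=+\infty$ requires a word. There we use the usual convention that $E_\e=+\infty$ on maps that are not isometric, and any sequence converging to $d$ is a recovery sequence by part (i). Statement (ii) is to be understood in this sense when $J_0(d)=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmthin}]
The restrictions $y_\e$ in the previous proof satisfy \eqref{good} for every $h\to0$. By Lemma~\ref{up}, under (H) the $\Gamma$-upper limit of $\EE_\e$ is therefore at most $J_0$, whatever the thickness. If $K_0\le0$, then $J_0=J$, and (i) follows from Theorem~\ref{thm3d}(ii).

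Let $h_0$ be as in Lemma~\ref{plate}. If $h\le h_0(\e)$ and $u_\e\to d$ with bounded energy, that lemma provides isometric immersions $y_\e\to d$ with $E_\e(y_\e)\le\EE_\e(u_\e)+\e$. Theorem~\ref{thm2d}(i) then gives the inequality in (ii). If $K_0$ is positive somewhere, every frame with $\mu\equiv0$ has $J(d)<\infty=J_0(d)$, so $J$ is not the $\Gamma$-limit. Part (iii) follows from (ii) and the upper bound above.
\end{proof}

\end{document}
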